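\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\lct}{lct}\DeclareMathOperator{\Bc}{Bc}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\ddiv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Complete asymptotics of quantized barycenters\\ and stability thresholds beyond the toric case}
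\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Rubinstein proved that the quantized barycenters of a lattice polytope, and hence the stability thresholds $\delta_k$ of a toric variety, have complete expansions in powers of $1/k$. They asked what happens for other varieties. We remove the toric hypothesis for all $n$-dimensional log Fano pairs with $\delta<\frac{n+1}n$, in particular for all K-unstable ones. A fixed finite set of divisors computes $\delta_k$ for all large $k$, so $\delta_k$ is eventually a rational function of $k$ on each residue class modulo some integer. The range is optimal: in every dimension $n\ge2$ there is a log Fano pair with $\delta=\frac{n+1}n$ whose thresholds have no complete expansion along any arithmetic progression. Residue classes are needed already for a smooth Fano fourfold. Finally, on any polarized manifold a complete expansion exists only if $\delta_k$ is eventually a rational function, and an abelian surface shows that this can fail along every progression.
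\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantized barycenters without a polytope}

This article concerns the following question: {\it how much of the asymptotic theory of quantized barycenters survives when a lattice polytope is replaced by a projective variety?}

Throughout, $(X,\Delta)$ is an $n$-dimensional complex projective klt pair with $\Delta$ an effective $\QQ$-divisor, $A=A_{X,\Delta}$ is its log discrepancy, and $L$ is an ample line bundle. Put $R_k:=H^0(X,kL)$ and $N_k:=\dim R_k$. A basis $\{s_i\}$ of $R_k$ gives a {\it $k$-basis type divisor} $D=\frac1{kN_k}\sum_i\ddiv s_i$. For a valuation $v$ set
$$
S_k(v):=\max_Dv(D).
$$
The maximum is attained by any basis compatible with the filtration $\cF_v^jR_k:=\{s:v(s)\ge j\}$. Thus $S_k(v)$ is the barycenter of the vanishing sequence of $v$, divided by $k$. The stability thresholds of Fujita--Odaka \cite{FO18} are
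$$
\delta_k:=\min_D\lct(X,\Delta;D)=\min_E\frac{A(E)}{S_k(E)},
$$
where $E$ runs over prime divisors over $X$. The limits $S(E):=\lim_kS_k(E)$ and $\delta:=\lim_k\delta_k=\inf_EA(E)/S(E)$ exist and are positive \cite{BJ20}.

Suppose that $\Delta=0$ and $(X,L)$ is toric, with polytope $P=\bigcap_i\{\langle\cdot,v_i\rangle\ge-b_i\}$ and toric divisors $D_i$. Let $\Bc_k(P)$ be the average of the lattice points of $kP$, divided by $k$. Then \cite{RTZ21}, \cite[Appendix]{JR}
\begin{equation}\label{toric}
S_k(D_i)=\langle\Bc_k(P),v_i\rangle+b_i,\qquad\delta_k=\min_i\frac1{S_k(D_i)}.
\end{equation}
Jin--Rubinstein showed that $\Bc_k(P)$ is a rational function of $k$ and found the first two terms of its expansion \cite[Theorem 2.3]{JR}. Through \eqref{toric} they obtained the same for $\delta_k$ when $k$ is large \cite[Corollaries 2.12, 2.13]{JR}.

We say that a sequence $x_k$ has a {\it complete expansion} along an arithmetic progression if there are $a_i\in\RR$ with $x_k=\sum_{i<m}a_ik^{-i}+O(k^{-m})$ for every $m$, as $k\to\infty$ in the progression.

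\begin{problem}[{\cite[Problem 1.2]{JR}}]\label{prob}
Does $\delta_k$ have a complete expansion when $X$ is not toric, and what determines its coefficients?
\end{problem}

\subsection{Relation to earlier work on stability thresholds}

For general $X$, Jin--Rubinstein--Tian proved $\delta_k=\delta+O(1/k)$ when a divisor computes $\delta$ \cite{JRT}, and Peng removed that assumption \cite{Peng}. These estimates hold for big line bundles, but do not identify any term after the first.

Liu--Xu--Zhuang proved that a divisor computes $\delta$ on a log Fano pair with $\delta<\frac{n+1}n$ \cite[Theorem 1.2]{LXZ}. Such a divisor bounds $\delta_k$ from above. As observed in \cite[Remark 2.16]{JR}, this does not address Problem \ref{prob}. The divisor computing $\delta_k$ may change with $k$, and one needs a substitute for the finitely many facets in \eqref{toric}.

We provide such a substitute, building on two earlier methods. From Blum--Liu--Xu \cite{BLX} we take the use of bounded complements together with invariance of plurigenera. From \cite{LXZ} we take special complements, and their construction from bases compatible with two filtrations, a device of Abban--Zhuang \cite{AZ}. The new point is that special complements can be chosen in a bounded family that serves all large $k$ at once. Our counterexample at $\delta=\frac{n+1}n$ has a precedent in \cite[Appendix A]{AZ}, where a cubic surface with a two-component boundary has irrational $\delta$. In our example $\delta$ is rational, and the obstruction appears at order $k^{-2}$.

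\section{Results}

\subsection{Results for Fano varieties}

The first theorem extends \eqref{toric}, and the resulting expansion, to varieties with no symmetry.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{hyp}
-(K_X+\Delta)-\tfrac n{n+1}\,\delta L\quad\text{is ample.}
\end{equation}
Then there are prime divisors $E_1,\dots,E_m$ over $X$, each computing $\delta$ and each with finitely generated algebra $\bigoplus_{k,j}\cF^j_{E_i}R_k$, such that
\begin{equation}\label{finite}
\delta_k=\min_{1\le i\le m}\frac{A(E_i)}{S_k(E_i)}\qquad\text{for all large }k.
\end{equation}
There is an integer $e\ge1$ such that, on each residue class modulo $e$ and for large $k$, $\delta_k$ is a quotient of two polynomials in $\QQ[k]$ of degree $n+1$. In particular, for large $k$,
$$
\delta_k=\delta+\sum_{i=1}^\infty a_i(k)k^{-i},
$$
where the series converges and $a_i(k)\in\QQ$ depends only on $k$ modulo $e$.
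\end{theorem}

Each $E_i$ defines a test configuration, whose higher Donaldson--Futaki invariants are the coefficients in the expansion of $S_k(E_i)$ on residue classes. So finitely many test configurations determine all the $a_i(k)$.

If $L\sim_\QQ-r(K_X+\Delta)$ with $r>0$, then $\delta(X,\Delta):=r\delta$ is the usual stability threshold of the log Fano pair, and \eqref{hyp} reads
$$
\delta(X,\Delta)<\frac{n+1}n.
$$
This holds for every log Fano pair that is not uniformly K-stable, including all toric Fano varieties. Without boundary, the toric formula \cite[Corollary 2.13]{JR} for the first coefficient persists. When $L=-rK_X$, write $\delta_{rk}(X):=r\delta_k$.

\begin{corollary}\label{fano}
Let $X$ be a klt Fano variety with $\delta(X)<\frac{n+1}n$, and let $k$ run over the multiples of its Cartier index. Then $\delta_k(X)$ has a convergent expansion with periodic coefficients, which begins
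$$
\delta_k(X)=\delta(X)-\frac{\delta(X)(1-\delta(X))}{2k}+O(k^{-2}).
$$
\end{corollary}

Theorem \ref{main} also bears on the stabilization problem \cite[Problem 1.3]{JR}: under \eqref{hyp}, the sign of $\delta_k-\delta$ is eventually periodic. Note that a toric variety with an arbitrary polarization need not satisfy \eqref{hyp}. That case remains covered by \cite{JR}.

\subsection{Sharpness}

The strict inequality in Theorem \ref{main} cannot be relaxed, even to equality.

\begin{theorem}\label{sharp}
For every $n\ge2$ there is an $n$-dimensional log Fano pair with $\delta(X,\Delta)=\frac{n+1}n$, polarized by a line bundle $L$ proportional to $-(K_X+\Delta)$, such that $\delta_k$ has no complete expansion along any arithmetic progression.
\end{theorem}

These pairs have $\Delta\ne0$, and we make no claim about the optimal range when $\Delta=0$. Periodic coefficients, however, are needed even on manifolds.

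\begin{proposition}\label{fourfold}
Let $X$ be the blow-up of $\PP^4$ along a general complete intersection of a quadric and a quartic, and let $L=-K_X$. Then $X$ is Fano, $\delta=1610/1621$, and there is a rational function $f$ with
$$
\delta_k^{-1}=f(k)+\frac{(-1)^k}{64\,kN_k}\qquad\text{for all large }k.
$$
\end{proposition}

Thus Problem \ref{prob}, with constant coefficients as originally posed, has a negative answer for a K-unstable Fano manifold.

\subsection{Results for polarized manifolds}

In \cite{JR} and in Theorem \ref{main} the expansion comes from a rational function. On manifolds there is no other possibility.

\begin{theorem}\label{rigid}
Let $X$ be smooth, $\Delta=0$, and $L$ any ample line bundle. Then $\delta_k$ has a complete expansion along an arithmetic progression if and only if it agrees with an element of $\QQ(k)$ for all large $k$ in that progression. In that case $\delta\in\QQ$.
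\end{theorem}

\begin{corollary}\label{abelian}
There is a polarized abelian surface, with $\delta=(11+\sqrt{13})/24$, for which $\delta_k$ has no complete expansion along any arithmetic progression.
\end{corollary}

\subsection{Organization}

Section \ref{seclin} shows that $S_k$ is linear on certain cones of valuations. Section \ref{secmain} reduces $\delta_k$ to finitely many such cones (Theorem \ref{main} and Corollary \ref{fano}). Section \ref{secrigid} contains an arithmetic lemma and Theorem \ref{rigid}. The lemma is used again in Section \ref{secsharp} (Theorem \ref{sharp}). Section \ref{secex} treats the two smooth examples (Proposition \ref{fourfold} and Corollary \ref{abelian}). We use repeatedly that two filtrations of a finite-dimensional vector space admit a common compatible basis.

\section{Linearity of quantized barycenters}\label{seclin}

In this section we fix a {\it chart}: a birational morphism $\pi:Y\to X$ with $Y$ smooth and projective, and a simple normal crossing (snc) divisor $\Sigma=\Sigma_1+\dots+\Sigma_r$ on $Y$ such that every intersection of components is nonempty and irreducible. For $c\in\RR^r_{\ge0}$ let $v_c$ be the monomial valuation with $v_c(\Sigma_i)=c_i$. The divisors $F$ with $A_{Y,\Sigma}(F)=0$ are exactly the $v_c$ with $c$ a primitive integer vector. For a section $s\ne0$, the function $c\mapsto v_c(s)$ is a minimum of finitely many integral linear forms.

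The next statement is close to the finite generation theorems of \cite{LXZ,XZ}. We give a direct proof, modeled on that of the Koll\'ar--Shokurov connectedness theorem.

\begin{proposition}\label{linear}
Let $B$ be a $\QQ$-divisor on $Y$ such that $\pi_*B\ge0$, $A_{Y,B}\ge0$, and $-(K_Y+B)$ is ample. If $a,b\in\QQ^r_{\ge0}$ and $A_{Y,B}(v_a)=A_{Y,B}(v_b)=0$, then for every $k$ the function $c\mapsto S_k(v_c)$ is linear on the cone $\sigma$ spanned by $a$ and $b$.
\end{proposition}

\begin{proof}
We may assume that $a\neq b$ are primitive integer vectors. Let $0\neq s\in R_k$ be such that $c\mapsto v_c(s)$ is not linear on $\sigma$. We claim that $s=s'+s''$ in $R_k$, with
\begin{equation}\label{split}
v_a(s')>v_a(s),\quad v_b(s')=v_b(s),\qquad v_a(s'')=v_a(s),\quad v_b(s'')>v_b(s).
\end{equation}

For a linear form $\ell$ on $\RR^r$ put $\Sigma_\ell:=\sum_i\ell(e_i)\Sigma_i$, where $\{e_i\}$ is the standard basis. Choose integral forms $\ell_0=0,\ell_1,\dots,\ell_m$ such that $\phi:=\max_i\ell_i$ vanishes exactly on $\sigma$. Let $\mathfrak c:=\sum_i\cO_Y(\Sigma_{\ell_i})$, a fractional ideal. Take a projective log resolution $\mu:Y'\to Y$ of $B$, $\Sigma$, $\mathfrak c$ and $\ddiv\pi^*s$, on which $v_a,v_b$ are given by disjoint divisors $F_a,F_b$. Write $\mathfrak c\cO_{Y'}=\cO_{Y'}(P)$. Then $P+\mu^*H$ is nef for some ample $H$, and $\ord_FP=\phi(\rho(F))$, where $\rho(F):=(\ord_F\Sigma_i)_i$.

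For rational $0<t'\ll t\ll1$ define $B'$ by
$$
K_{Y'}+B'=\mu^*\big(K_Y+(1-t)B+t\Sigma\big)-t'P.
$$
A prime divisor $F\subset Y'$ has coefficient $1-A'(F)$ in $B'$, where
$$
A'(F)=(1-t)A_{Y,B}(F)+tA_{Y,\Sigma}(F)+t'\phi(\rho(F))\ge0.
$$
Here $A'(F_a)=A'(F_b)=0$, and $A'(F)=0$ forces $\ord_F=v_c$ with $c\in\sigma$.

Let $\ell$ be a rational form with $\ell(a)=v_a(s)$ and $\ell(b)=v_b(s)$. By concavity, $v_c(s)>\ell(c)$ in the relative interior of $\sigma$. Hence, for small rational $\eps>0$, the divisor
$$
B'':=B'-\eps\mu^*(\ddiv\pi^*s-\Sigma_\ell)
$$
has coefficient $1$ along $F_a,F_b$ and coefficient $<1$ elsewhere. So $Q:=\lceil-B''\rceil+F_a+F_b$ is effective and contains neither $F_a$ nor $F_b$. Moreover $-(K_{Y'}+B'')$ is nef and big, being the sum of $t'(P+\mu^*H)$ and the pullback of an ample divisor. Kawamata--Viehweg vanishing gives $H^1(Y',Q-F_a-F_b)=0$. Therefore some rational function $g\in H^0(Y',Q)$ restricts to $0$ on $F_a$ and to $1$ on $F_b$.

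We check that $gs\in R_k$. Let $F\subset Y'$ be the strict transform of a prime divisor of $X$, so that $A_{Y,B}(F)\le1$. If $F$ is the strict transform of some $\Sigma_i$, then $A'(F)\le1-t+t'\phi(e_i)<1$, and $\ord_FQ=0$ for small $\eps$. Otherwise $A'(F)\le1$, and $\ord_FQ\le\lceil\eps\ord_Fs\rceil\le\ord_Fs$. As $X$ is normal, $gs\in R_k$. Now $s'=gs$ and $s''=(1-g)s$ satisfy \eqref{split}.

Choose a decomposition $R_k=\bigoplus V_{ij}$ splitting both filtrations, with $i$ the value of $v_a$ and $j$ the value of $v_b$. No nonzero $s\in V_{ij}$ admits a decomposition \eqref{split}. Hence $v_{xa+yb}(s)=xi+yj$ for all $x,y\ge0$. If $x/y$ is irrational these values are distinct for distinct $(i,j)$, so
$$
v_{xa+yb}\Big(\sum s_{ij}\Big)=\min\{xi+yj:s_{ij}\ne0\}\qquad(s_{ij}\in V_{ij}).
$$
By continuity this holds for all $x,y\ge0$. Thus $kN_kS_k(v_{xa+yb})=\sum(xi+yj)\dim V_{ij}$.
\end{proof}

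\section{Asymptotics of \texorpdfstring{$\delta_k$}{delta k}-invariants in the Fano range}\label{secmain}

In this section we assume \eqref{hyp}, so $(X,\Delta)$ is log Fano. A {\it complement} of a log Fano pair $(X,\Delta)$ is an effective $\Gamma\sim_\QQ-(K_X+\Delta)$ with $(X,\Delta+\Gamma)$ lc. Its {\it lc places} are the divisors $E$ with $A_{X,\Delta+\Gamma}(E)=0$. We call it an {\it $N$-complement} if $N(K_X+\Delta)$ is Cartier and $N\Gamma\in|-N(K_X+\Delta)|$. We use three known results.

\begin{itemize}
\item[(A)] For each log Fano pair there is $N$ such that every lc place $E$ of a complement is an lc place of an $N$-complement \cite[Theorem 1.7]{Bir}, \cite[Theorem 3.5]{BLX}. Such an $E$ appears on a model of Fano type, so $\bigoplus_{k,j}\cF_E^jR_k$ is finitely generated \cite[Lemma 3.2]{BLX}, \cite[Corollary 1.3.2]{BCHM}.
\item[(B)] If a pair $(\cY,\Theta)$ is projective and log smooth over a smooth variety $T$, with connected fibers and coefficients in $[0,1)$, then $h^0(\cY_t,m(K_{\cY_t}+\Theta_t))$ is independent of $t$ for every $m\ge1$ with $m\Theta$ integral \cite[Theorem 4.2]{HMX}.
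\item[(C)] On the cone of monomial valuations at a stratum of an snc divisor, the members $D$ of a fixed linear system define only finitely many functions $v\mapsto v(D)$ \cite[Lemma 2.5]{BLX}.
\end{itemize}

\subsection{Reduction to finitely many divisors}

The first lemma adapts \cite[\S3]{LXZ} to finite $k$. What matters is that $\eps$ does not depend on $k$.

\begin{lemma}\label{room}
Let $G\in|mL|$ with $m\ge1$. There is a rational $\eps>0$ such that $(X,\Delta+\eps G)$ is log Fano and, for all large $k$, every divisor $E$ computing $\delta_k$ is an lc place of a complement of $(X,\Delta+\eps G)$. In particular, $E$ is an lc place of a complement of $(X,\Delta)$.
\end{lemma}

\begin{proof}
If $D$ is of $k$-basis type and compatible with $E$, then $(X,\Delta+\delta_kD)$ is lc with lc place $E$. Choose $D$ compatible also with the filtration $H^0(X,kL-jG)$, $j\ge0$. Then $D\ge g_kG$, where
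$$
g_k=\frac1{kN_k}\sum_{j\ge1}N_{k-jm}\longrightarrow\frac1{m(n+1)}.
$$
Apply the same construction to a member $H$ of a fixed very ample multiple of $L$, with $H$ not containing the center of $E$, and subtract the resulting multiple of $H$. This gives an effective $D'\sim_\QQ c_kL$ such that $(X,\Delta+\delta_kD')$ is lc with lc place $E$. Here $c_k$ does not depend on $E$, and $c_k\to\frac n{n+1}$.

Fix a small rational $t>0$ and set $\Theta:=\delta_k(tD+(1-t)D')$. The pair $(X,\Delta+\Theta)$ is lc with lc place $E$. For large $k$, the divisor $-(K_X+\Delta+\Theta)$ is ample by \eqref{hyp}, and $\Theta\ge\eps G$ for any fixed $\eps<t\delta/(m(n+1))$. Take $\eps$ small, and add to $\Theta-\eps G$ a general effective $\QQ$-divisor in this ample class.
\end{proof}

\begin{lemma}\label{charts}
There are finitely many charts, on each of which $c\mapsto A(v_c)$ is linear, such that for all large $k$ a divisorial valuation $v_c$ of one of them computes $\delta_k$.
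\end{lemma}

\begin{proof}
By Lemma \ref{room} and (A), for large $k$ the threshold $\delta_k$ is computed by an lc place $E$ of an $N$-complement, with $N$ fixed. After stratification and finite \'etale base change, all $N$-complements occur in finitely many families $\{\Gamma_t\}_{t\in T}$ of the following kind. The base $T$ is smooth and irreducible, and $\Delta+\Gamma_t$ has a fiberwise log resolution $\mu:\cY\to X\times T$ whose strata are smooth over $T$ with irreducible fibers. The divisor $E$ is monomial on some fiber. After blowing up strata, it is a fiber of a component $F$ of the snc divisor of $\cY$. Every $F_t$ is then an lc place of $\Gamma_t$, and $A(F_t)$ is constant.

We claim that $S_k(F_t)$ is constant when $|kL|$ is free. Fix $t_0\in T$ and $j\ge0$. Choose a general effective $\Gamma'\sim_\QQ-(K_X+\Delta)$ with small coefficients and a general $H\in|kL|$. For a small rational $c>0$ and $t$ near $t_0$, write
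$$
K_{\cY_t}+B_t-P_t=\mu_t^*\big(K_X+\Delta+(1-c)\Gamma_t+c\Gamma'\big)\sim_\QQ0,
$$
with $B_t,P_t$ effective and without common component. Then $P_t$ is exceptional, $\lfloor B_t\rfloor=0$, and $F_t$ has coefficient $1-cA(F_t)>0$ in $B_t$. For $m$ large and divisible, (B) applies near $t_0$ to
$$
\Theta_t:=B_t-\tfrac jmF_t+\tfrac1m\mu_t^*H,\qquad m(K_{\cY_t}+\Theta_t)\sim k\mu_t^*L-jF_t+mP_t.
$$
The space of sections of the last divisor is $\cF^j_{F_t}R_k$. Its dimension is therefore locally constant, hence constant. This proves the claim.

Now fix one fiber of each of the original families $\cY$. By the claim, a monomial divisor of one of these fibers computes $\delta_k$. Blow up the strata of each fiber in order of increasing dimension. This preserves the set of monomial valuations and makes all nonempty intersections of components irreducible. Each set of components with nonempty intersection gives a chart.
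\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix one of the charts $(Y,\Sigma)$ of Lemma \ref{charts}. Choose an effective ample divisor $G_Y$ on $Y$ not containing $\bigcap_i\Sigma_i$, so that $v_c(G_Y)=0$ for all $c$. Choose a member $G\ge\pi_*G_Y$ of a multiple of $L$. Apply Lemma \ref{room} to $G$, and then (A) to $(X,\Delta+\eps G)$. We obtain $N'$ such that, for all large $k$, every divisor computing $\delta_k$ is an lc place of an $N'$-complement $\Gamma$ of $(X,\Delta+\eps G)$.

For each such $\Gamma$ put
$$
\tau_\Gamma:=\{c\in\RR^r_{\ge0}:A(v_c)-v_c(\eps G+\Gamma)=0\}.
$$
This is the zero set of a nonnegative function which is a maximum of finitely many rational linear forms. So it is a rational polyhedral convex cone. By (C), only finitely many cones $\tau_\Gamma$ occur. Define $B$ by
$$
K_Y+B+\eps G_Y=\pi^*(K_X+\Delta+\eps G+\Gamma)\sim_\QQ0.
$$
Then $B$ satisfies the hypotheses of Proposition \ref{linear}, and $A_{Y,B}(v_c)=0$ on $\tau_\Gamma$. Hence $S_k$, like $A$, is additive and homogeneous on the rational points of $\tau_\Gamma$. If a rational point of $\tau_\Gamma$ computes $\delta_k$, then so does one of the extremal rays of $\tau_\Gamma$.

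The extremal rays of all these cones, over all the charts, form a finite set of divisors satisfying \eqref{finite}. Discard those that compute $\delta_k$ for only finitely many $k$. Each remaining divisor $E$ computes $\delta$ by passage to the limit, and its algebra is finitely generated by Lemma \ref{room} and (A).

The series $\sum_{k,j}\dim(\cF_E^jR_k/\cF_E^{j+1}R_k)z^ky^j$ is therefore a polynomial divided by a product of factors $1-z^{d_i}y^{j_i}$ with $d_i\ge1$. Differentiating at $y=1$ shows that $kN_kS_k(E)$ is eventually a quasi-polynomial in $k$ with rational coefficients. Its degree is $n+1$ because $S(E)>0$. So on each residue class modulo a common period $e$, \eqref{finite} is a minimum of finitely many rational functions. One of them is the smallest for all large $k$.
\end{proof}

\subsection{The first coefficient}

\begin{proof}[Proof of Corollary \ref{fano}]
Let $L=-rK_X$, with $r$ the Cartier index, and let $E$ be one of the $E_i$. We recall the standard computation of its Donaldson--Futaki invariant (cf.\ \cite{BHJ}), to see that it is valid on every residue class.

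Compactify the test configuration $\Proj\bigoplus_{k\ge0,\,j\in\ZZ}z^{-j}\cF^j_ER_k$ trivially at infinity, to get $\cX\to\PP^1$. The variety $\cX$ is normal. Its fiber $\cX_0$ is integral, and $\ord_{\cX_0}$ is the Gauss extension of $\ord_E$ with $z\mapsto1$. Represent $L$ by a Cartier divisor whose support does not contain the center of $E$. Let $\cL$ be the closure of $L\times(\PP^1\setminus\{0\})$, a relatively ample $\QQ$-Cartier Weil divisor. For every $k$, the direct image of $\cO(k\cL)$ on $\PP^1$ is $\bigoplus\cO(j)$, summed over the vanishing sequence of $E$ on $R_k$. Also $-K_\cX\sim_\QQ\cL/r+(2-A(E))\cX_0$, since $\cX_0$ has discrepancy $A(E)$ over $X\times\PP^1$.

Apply Riemann--Roch to $\lfloor k\nu^*\cL\rfloor$ on a resolution $\nu$ of $\cX$. The rounding and the higher direct images are supported over a set of codimension at least two, so they do not affect the two leading terms. For large $k$ we get
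$$
kN_kS_k(E)+N_k=\chi(\cX,k\cL)=\frac{\cL^{n+1}}{(n+1)!}k^{n+1}+\frac{\cL^{n+1}/r+(2-A(E))L^n}{2\,n!}k^n+O(k^{n-1}).
$$
Since $N_k=\frac{L^n}{n!}k^n\big(1+\frac n{2rk}+O(k^{-2})\big)$, it follows that
$$
S_k(E)=S(E)+\frac{S(E)-rA(E)}{2rk}+O(k^{-2}).
$$
Every $E_i$ has $rA(E_i)/S(E_i)=\delta(X)$, so the formula follows from \eqref{finite}.
\end{proof}

\section{Complete expansions and rational functions}\label{secrigid}

In this section we prove Theorem \ref{rigid}. The lemma below uses the determinant method in the style of Bombieri--Pila \cite{BP}.

\begin{lemma}\label{arith}
Let $x_k$ be rational numbers whose denominators are bounded by a polynomial in $k$. If $x_k$ has a complete expansion along an arithmetic progression, then it agrees with an element of $\QQ(k)$ for all large $k$ in the progression.
\end{lemma}

\begin{proof}
After an affine change of $k$ the progression is $\NN$. Let the denominators be $O(k^h)$ with $h\ge1$ an integer, and put $m:=2h$. Let $\nabla$ be the forward difference operator, and set
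$$
u_j(k):=\nabla^m(k^jx_k)\quad(0\le j<m),\qquad W_r(k):=\det\big(u_j(k+i)\big)_{0\le i,j<r},\qquad W_0:=1.
$$
The operator $\nabla^m$ kills the polynomial part of the expansion of $k^jx_k$. Hence $u_j=O(k^{-m-1})$ and $W_m=O(k^{-m(m+1)})$.

Each of $x_k,\dots,x_{k+2m-1}$ enters the matrix defining $W_m$ multiplied by an integer matrix of rank at most one. So $W_m(k)$ is an integer polynomial of degree at most one in each of them, and its denominator is $O(k^{2mh})=O(k^{m^2})$. Therefore $W_m(k)=0$ for large $k$.

Let $r\ge0$ be minimal such that $W_{r+1}$ vanishes for all large $k$. The sequence $W_r$ has a complete expansion and polynomially bounded denominators. If that expansion were zero, $W_r$ would eventually vanish, contrary to minimality. So $W_r(k)\ne0$ for all large $k$. For each such $k$ there are unique $c_j(k)\in\QQ$ with $u_r=\sum_{j<r}c_j(k)u_j$ at the points $k,\dots,k+r$. Since $W_r(k+1)\ne0$, comparison at $k+1,\dots,k+r$ gives $c_j(k)=c_j(k+1)$.

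Thus $\nabla^m\big((k^r-\sum_jc_jk^j)x_k\big)=0$ for large $k$, with constants $c_j\in\QQ$. So $(k^r-\sum_jc_jk^j)x_k$ is eventually a polynomial. It takes rational values, hence has rational coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{arith} it suffices to bound the denominator of $\delta_k$ by a polynomial. We have $\delta_k=kN_k\lct(X;D)$ for some $D\in|kN_kL|$. Fix a finite cover of $X$ by affine open sets that trivialize $L$, each with a closed embedding in an affine space. Since the section ring of $L$ is finitely generated, $D$ is cut out on each of them by a polynomial $f$ of degree $O(kN_k)$.

Let $c=\lct(X;D)$ have denominator $q$. Then $-c$ is a root of a local Bernstein--Sato polynomial of one such $f$ \cite[Theorem 10.6]{Kol}. So $e^{-2\pi\sqrt{-1}c}$ is an eigenvalue of the monodromy on the cohomology of the Milnor fiber of $f$ at some point \cite{Mal}. The monodromy is defined over $\ZZ$, so the total Betti number of that fiber is at least $\varphi(q)\ge\sqrt{q/2}$, where $\varphi$ is Euler's function.

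On the other hand, the closed Milnor fiber is defined in a fixed real affine space by a bounded number of polynomial equations and one weak inequality, all of degree $O(kN_k)$. Its total Betti number is therefore bounded by a polynomial in $k$ \cite[Theorem 3]{Mil}.
\end{proof}

\section{Failure of the expansion at the endpoint}\label{secsharp}

In this section we prove Theorem \ref{sharp}. We construct a pair on which $\delta_k$ is the solution of a one-variable lattice point problem, and then find an irrational coefficient in that solution.

\subsection{Quantized barycenters on a quartic del Pezzo surface}

Let $Z\to\PP^1\times\PP^1$ be a double cover branched along a smooth curve of bidegree $(2,2)$. Let $C_1,C_2$ be the preimages of general lines of the two rulings. They are smooth rational curves moving in free pencils, they meet transversally in two points, $C_i^2=0$, and $C_1+C_2\sim-K_Z$. At either intersection point choose local equations $x_i$ of $C_i$, and let $v_{p,q}$ be the monomial valuation with weights $p,q\ge0$. For integers $\alpha,\beta\ge0$ regard $V_{\alpha,\beta}:=H^0(Z,\alpha C_1+\beta C_2)$ as a space of rational functions.

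\begin{lemma}\label{surface}
We have $\dim V_{\alpha,\beta}=2\alpha\beta+\alpha+\beta+1$. The values of $v_{p,q}$ on a compatible basis of $V_{\alpha,\beta}$ add up to $-G_{\alpha,\beta}(p,q)$, where
$$
G_{\alpha,\beta}(p,q):=\frac12\sum_{|i|\le\alpha,\ |l|\le\beta}\max\{|i|p,|l|q\}.
$$
\end{lemma}

\begin{proof}
By (C), the sum of the values is continuous in $(p,q)$. By homogeneity we may thus take $p,q$ to be coprime positive integers. We use induction on $\alpha+\beta$, the case $\alpha=\beta=0$ being clear. By symmetry assume $\alpha p\ge\beta q$, so that $\alpha\ge1$.

Let $\pi:\tilde Z\to Z$ be the weighted blow-up extracting the divisor $E$ of $v_{p,q}$. For $0\le m\le2\beta$ put
$$
P:=\pi^*(\alpha C_1+\beta C_2)-mqE=\alpha\tilde C_1+\beta\tilde C_2+(\alpha p+\beta q-mq)E\ge0.
$$
Its intersection numbers with $\tilde C_1,\tilde C_2,E$ are $2\beta-m$, $2\alpha-mq/p$, $m/p$. These are nonnegative, so $P$ is nef. For small rational $\eps>0$,
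$$
P-\tilde C_1\sim K_{\tilde Z}+(\tilde C_2+E-\eps\pi^*C_2)+(P+\eps\pi^*C_2).
$$
The first bracket is a klt boundary. The second is nef, and big since $P\cdot\pi^*C_2=2\alpha>0$. Hence $H^1(\tilde Z,P-\tilde C_1)=0$, and the direct image on $Z$ has no $H^1$ either.

Write $\mathfrak a_\lambda$ for the ideal $\{v_{p,q}\ge\lambda\}$, and twist the exact sequence
$$
0\to\mathfrak a_{mq-p}(-C_1)\to\mathfrak a_{mq}\to(x_2^m)\cO_{C_1}\to0
$$
by $\alpha C_1+\beta C_2$. The first term becomes $\pi_*\cO(P-\tilde C_1)$, and the last has degree $2\beta-m\ge0$ on $C_1\cong\PP^1$. Lifting a section, we find $f_m\in V_{\alpha,\beta}$ of value $-\alpha p+(m-\beta)q$ whose initial form contains the monomial $x_1^{-\alpha}x_2^{m-\beta}$.

No element of $V_{\alpha-1,\beta}$ contains such a monomial, and $\dim V_{\alpha,\beta}/V_{\alpha-1,\beta}\le2\beta+1$. So $f_0,\dots,f_{2\beta}$ extend a compatible basis of $V_{\alpha-1,\beta}$ to one of $V_{\alpha,\beta}$. Their values add up to $-(2\beta+1)\alpha p=G_{\alpha-1,\beta}-G_{\alpha,\beta}$.
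\end{proof}

\subsection{A lattice point problem}

If $n=2$ let $d:=1$. If $n\ge3$ let $d$ be a prime larger than $2^n$. Put
$$
b:=d+2,\qquad\alpha_j:=\lfloor j/d\rfloor,\qquad\beta_j:=\lfloor bj/d\rfloor,\qquad V_j:=V_{\alpha_j,\beta_j}.
$$
Below, $\gamma$ runs over the vectors in $\ZZ_{\ge0}^{n-2}$ with $|\gamma|:=\sum\gamma_i\le dk$, and $j$ stands for $dk-|\gamma|$. For $n=2$ there is a single, empty, $\gamma$. For $\theta\in[-1,1]$ set
$$
\cG_k(\theta):=\sum_\gamma G_{\alpha_j,\beta_j}\Big(1-\theta,\frac{1+\theta}b\Big),\qquad N_k:=\sum_\gamma\dim V_j,\qquad g_k:=\frac{\min\cG_k}{2kN_k}.
$$

\begin{lemma}\label{irr}
We have $\min\cG_k=\cG_k(0)+\kappa k^{n-1}+O(k^{n-2})$ with $\kappa$ irrational, and $g_k\to\frac1{n+1}$.
\end{lemma}

\begin{proof}
Let $\theta=s/(2bk)$ with $0\le s\le2$, and $p=1-\theta$, $q=(1+\theta)/b$. Fix $j$ and abbreviate $\alpha=\alpha_j\le k$, $\beta=\beta_j$, $u=j/(dk)$. Then $\beta=b\alpha+e_j$, where $e_j=b\{j/d\}-\{bj/d\}\ge0$ has period $d$. Since $b$ and $d$ are coprime, the mean of $e_j$ is $(b-1)(d-1)/(2d)$. So the mean of $2e_j-d$ is $-1/d$.

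If $|l|=b|i|-m$, then $|l|q-|i|p=2|i|\theta-mq$. For $|i|\le k$ this is nonnegative when $m\le0$ and nonpositive when $m\ge2$. Only the terms with $m=1$ are nonlinear in $\theta$, and therefore
$$
G_{\alpha,\beta}(p,q)=G_{\alpha,\beta}(1,1/b)+\Lambda\theta+2\sum_{i=1}^\alpha(2i\theta-q)_+,
$$
where
\begin{align*}
\Lambda&=\frac1b\sum_{|i|\le\alpha}\sum_{l=b|i|}^\beta l-\sum_{i=1}^\alpha i(2bi-1)\\
&=\frac{(2\alpha+1)\beta(\beta+1)}{2b}-\sum_{i=1}^\alpha(3bi^2-2i)=(2e_j-d)\alpha^2+O(k).
\end{align*}
Comparing $\sum_i(2i\theta-q)_+$ with an integral gives, uniformly in $j$ and $s$,
$$
G_{\alpha,\beta}(p,q)-G_{\alpha,\beta}(1,1/b)=\frac{ks}b\Big(\frac{2e_j-d}2u^2+(u-1/s)_+^2\Big)+O(1).
$$
For $n\ge3$ each $j$ arises from $\binom{dk-j+n-3}{n-3}$ vectors $\gamma$, so uniformly in $c\ge0$,
$$
\sum_\gamma(u-c)_+^2=\frac{2(dk)^{n-2}}{n!}(1-c)_+^n+O(k^{n-3}).
$$
This also holds for $n=2$. Summation by parts replaces $2e_j-d$ by its mean, with an error of the same order. Thus
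$$
\cG_k(\theta)-\cG_k(0)=\frac{2d^{n-2}}{b\,n!}\Phi(s)k^{n-1}+O(k^{n-2}),\qquad\Phi(s):=s\Big((1-1/s)_+^n-\frac1{2d}\Big).
$$

With $\zeta=(1-1/s)_+$ we have $\Phi'(s)=\zeta^{n-1}(n-(n-1)\zeta)-\frac1{2d}$. This is negative on $[0,1]$, increasing on $[1,2]$, and equal to $(n+1)2^{-n}-\frac1{2d}>0$ at $s=2$. So $\Phi$ has a unique minimum on $[0,2]$, at an interior point, where
\begin{equation}\label{crit}
\zeta^{n-1}\big(n-(n-1)\zeta\big)=\frac1{2d},\qquad\Phi=-n\zeta^{n-1}.
\end{equation}
Since $\cG_k$ is convex, for large $k$ its minimum over $[-1,1]$ is attained in the range $0<s<2$. This proves the expansion, with $\kappa$ a nonzero rational multiple of $\zeta^{n-1}$.

By \eqref{crit}, $1/\zeta$ is a root of $x^n-2dnx+2d(n-1)$. This polynomial is Eisenstein at $d$ if $n\ge3$, and at $2$ if $n=2$. So $\zeta$ is irrational. By \eqref{crit} again, $\zeta^{n-1}$ is irrational.

Finally, $G_{\alpha,\beta}(1,1/b)=\frac43bk^3u^3+O(k^2)$ and $\dim V_j=2bk^2u^2+O(k)$, while $\sum_\gamma u^3/\sum_\gamma u^2\to\frac3{n+1}$. Hence $g_k\to\frac1{n+1}$.
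\end{proof}

\subsection{Construction of the pair}

The ring $T:=\bigoplus_jV_j$ is the section ring of the ample $\QQ$-divisor $(C_1+bC_2)/d$, so it is normal and finitely generated. Let $z_0\in V_1$ be the constant function $1$. Adjoin variables $z_i$ of degree one and put
$$
X:=\Proj T[z_1,\dots,z_{n-2}],\qquad L:=\cO_X(d),\qquad y_i:=z_i/z_0.
$$
The elements of $V_d$ and the $z_i^d$ have no common zero, so $L$ is an ample line bundle generated by them. Let $D_0\in|L|$ be the divisor of $z_0^d$. Dividing by $z_0^{dk}$ identifies $R_k$ with the space of rational functions $\bigoplus_\gamma V_jy^\gamma$, of dimension $N_k$. Below, $w(f)$ denotes the value of a valuation on $f\in R_k$ as a function. Its value on the corresponding section is $w(f)+kw(D_0)$.

The variety $X$ is birational to $Y:=Z\times(\PP^1)^{n-2}$, which carries the anticanonical snc divisor
$$
\Sigma:=C_1+C_2+\sum_i\{y_i=0\}+\sum_i\{y_i=\infty\}.
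$$
For a divisorial valuation $w$ set
$$
a(w):=A_{Y,\Sigma}(w),\quad p:=w(C_1),\quad q:=w(C_2),\quad t_i:=w(y_i),\quad|t|:=\sum|t_i|.
$$
Let $\bar w$ be the monomial valuation, at the smallest stratum of $\Sigma$ containing the center of $w$, that agrees with $w$ on the components of $\Sigma$. It is trivial if the center is not contained in $\Sigma$. Then
\begin{equation}\label{mono}
\bar w\Big(\sum f_\gamma y^\gamma\Big)=\min_\gamma\big(v_{p,q}(f_\gamma)+\langle\gamma,t\rangle\big),\qquad w(D_0)=\bar w(D_0)=\max\{p+bq,-dt_1,\dots,-dt_{n-2}\}.
\end{equation}
The second formula holds because $V_d$ and the $y_i^d$ generate $L$ and $|C_1+bC_2|$ is free.

Let $\Gamma$ be the reduced divisor $\{z_0z_1\cdots z_{n-2}=0\}$, so that $X\setminus\Gamma=Y\setminus\Sigma$. The components of $\{z_0=0\}$ are the monomial valuations with $(p,q,t_i)=(d,0,-1)$ and $(0,d,-b)$. Hence the volume form on $Y$ with divisor $-\Sigma$ has divisor $-\Gamma$ on $X$. It follows that $K_X+\Gamma\sim0$ and $A_{X,\Gamma}=a$.

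\begin{lemma}\label{izumi}
There is $C>0$ such that $w(f)\le\bar w(f)+Ck\,a(w)$ for all divisorial $w$, all $k\ge1$ and all $0\ne f\in R_k$.
\end{lemma}

\begin{proof}
Let $w=\ord_F$, and let $o$ be a general closed point of its center on $Y$. Choose coordinates $x_1,\dots,x_n$ at $o$ as follows. The first two come from $Z$ and include equations of the $C_i$ through $o$. The others have the form $y_i-c$ or $1/y_i$. Put $w_i:=w(x_i)$ if $x_i$ defines a component of $\Sigma$, and $w_i:=0$ otherwise.

At the generic point of $F$, the pullback map $\Omega^1_Y(\log\Sigma)\to\Omega^1(\log F)$ has determinant of order $a(w)$. For any rational function $g\neq0$, the form $dg/g$ lies in the target. Cramer's rule gives
$$
w(\partial g/\partial x_i)\ge w(g)-w_i-a(w).
$$
If $g$ is regular at $o$ and $x^\nu$ occurs in its Taylor series, then $\partial^\nu g$ is a unit at $o$. Iterating the inequality yields
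$$
w(g)\le\sum\nu_iw_i+|\nu|\,a(w).
$$

Now regard $f$ as a section of $k(C_1+bC_2)+dk\sum_i\{y_i=\infty\}$, with local equation $g$ at $o$. Then $w(f)-\bar w(f)=w(g)-\bar w(g)$. It suffices to show that $\bar w(g)=\min\sum\nu_iw_i$ is attained by a monomial with $|\nu|=O(k)$. The function $g$ is a polynomial of degree at most $dk$ in each of $x_3,\dots,x_n$. Each nonzero coefficient defines a curve $m_1C_1+m_2C_2+D'\in|k(C_1+bC_2)|$, where $D'$ contains neither $C_i$. The numbers $m_i$, $D'\cdot C_i$ and the multiplicities of $D'$ are $O(k)$. If no $C_i$ passes through $o$, take a monomial of lowest degree in this coefficient. If only $C_1$ does, take $x_1^{m_1}x_2^{(D'\cdot C_1)_o}$, and likewise for $C_2$. If both do, take a suitable vertex of the Newton polygon. In each case the monomial has minimal weight and degree $O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $h:=\prod_i(y_i-1)^2/y_i$. Then $\bar w(h)=-|t|$. Applying Lemma \ref{izumi} to $y_i-1\in R_1$ gives $w(h)\le-|t|+2nC\,a(w)$. For rational $0<\eps\ll\eta\ll1$ define
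$$
\Delta:=\Gamma-\eps D_0+\eta\ddiv h.
$$
This divisor is effective, because $D_0$ and the poles of $h$ are supported on $\Gamma$. Moreover $-(K_X+\Delta)\sim_\QQ\eps L$, and
\begin{equation}\label{Abound}
A(w)=a(w)+\eps w(D_0)-\eta w(h)\ge\tfrac12a(w)+\eps w(D_0)+\eta|t|.
\end{equation}
The right side is positive: if $a(w)=0$ then $w$ is monomial, and $(p,q,t)\ne0$. So $(X,\Delta)$ is log Fano.

Take $k$ large enough that $0\le g_k\le\frac12$. Lemmas \ref{surface} and \ref{izumi}, together with \eqref{mono}, give
\begin{align*}
S_k(w)\le S_k(\bar w)+Ca(w)&\le w(D_0)+d|t|-g_k(p+bq)+Ca(w)\\
&\le(1-g_k)w(D_0)+2d|t|+Ca(w).
\end{align*}
If $\eps\le\min\{\eta/(4d),1/(4C)\}$, comparison with \eqref{Abound} shows $\eps S_k(w)\le(1-g_k)A(w)$. Equality holds for the monomial valuation with $t=0$ and $(p,q)=(1-\theta,(1+\theta)/b)$, where $\theta$ is a rational minimizer of $\cG_k$. Therefore
$$
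\delta_k=\frac\eps{1-g_k}\quad\text{for large }k,\qquad\delta(X,\Delta)=\frac\delta\eps=\frac{n+1}n.
$$

The function $\cG_k$ is piecewise linear, and its break points are rational with denominators $O(k)$. So the denominators of $\delta_k$ are polynomially bounded. Suppose $\delta_k$ had a complete expansion along some progression. By Lemma \ref{arith}, $\delta_k$ and hence $\min\cG_k$ would eventually agree there with elements of $\QQ(k)$.

Now $\cG_k(0)$ is the sum of $\frac12\max\{|i|,|l|/b\}$ over the lattice points $(i,l,\gamma)$ of the $k$-th dilate of a rational polytope. By Ehrhart theory it is a quasi-polynomial with rational coefficients. Thus $\min\cG_k-\cG_k(0)$ would agree with an element of $\QQ(k)$ on a subprogression, and $\kappa$ would be rational. This contradicts Lemma \ref{irr}.
\end{proof}

\section{Examples}\label{secex}

\subsection{A Fano fourfold with period two}

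\begin{proof}[Proof of Proposition \ref{fourfold}]
Let $H$ be the hyperplane class and $E$ the exceptional divisor. Then $-K_X=H+(4H-E)$ is ample. Let $Q\sim2H-E$ be the strict transform of the quadric, and let $W:=E\cap Q\in|\cO_Q(4)|$. Sections of $-kK_X$ are the forms of degree $5k$ in the $k$-th power of the ideal of the center. So for $0\le j\le5k/2$, the sections of $-kK_X-jQ$ cut out on $Q$ the linear system
\begin{equation}\label{restr}
(j-k)_+W+|\cO_Q(m_j)|,\qquad m_j:=3k-2|j-k|.
\end{equation}
Put $h(m):=h^0(\cO_Q(m))$, with generating function $(1-z^2)/(1-z)^5$, and write $S_k:=S_k(Q)$. In the sum $kN_k(S_k-1)=\sum_j(j-k)h(m_j)$ the terms with $j\le2k$ cancel. Hence
$$
kN_k(S_k-1)=\sum_{i\ge1}(k+i)h(k-2i)=k\binom{k+2}4+[z^k]\frac{z^2}{(1+z)(1-z)^6}.
$$
This is $(-1)^k/64$ plus a polynomial with leading term $11k^5/240$. Since $N_k=\sum_jh(m_j)\sim161k^4/24$, we get $S_k\to1621/1610>1$. It remains to prove $\delta_k=1/S_k$ for large $k$.

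Let $F$ be any divisor over $X$, and let $D=S_kQ+D'$ be of $k$-basis type, compatible with both $F$ and $Q$. By \eqref{restr}, $D'|_Q\sim_\QQ\cO_Q(1+2S_k)$ is a nonnegative combination of the smooth divisor $W$ and of $m_j$-basis type divisors of $\cO_Q(1)$. The total weight of the terms with bounded $m_j$ tends to zero. The quadric is K\"ahler--Einstein, so $\lim_m\delta_m(Q,\cO_Q(1))\ge3$ \cite{BJ20}. It follows that
$$
v(D'|_Q)\le\Big(\frac{1+2S_k}3+o(1)\Big)A_Q(v)<S_kA_Q(v)
$$
for large $k$, uniformly in $D$ and in the divisorial valuation $v$ on $Q$.

By inversion of adjunction, $(X,D/S_k)$ is plt near $Q$. Since $-(K_X+D/S_k)$ is ample, the non-klt locus of this pair is connected \cite[Theorems 17.4, 17.6]{K92}. So that locus equals $Q$, and the pair is lc. Thus $A(F)/S_k(F)\ge1/S_k$.
\end{proof}

\subsection{An abelian surface with no expansion}

\begin{proof}[Proof of Corollary \ref{abelian}]
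Let $X$ be the quotient of a product of two elliptic curves by a point of order two lying on neither factor. The images $C_1,C_2$ of the factors meet transversally, with $C_1\cdot C_2=2$. Take $L:=3C_1+2C_2$. By Theorem \ref{rigid} it suffices to compute $\delta$.

Let $\pi:\tilde X\to X$ be the weighted blow-up at the origin, with coprime weights $p,q$ along $C_1,C_2$ and exceptional curve $E$. Then $\tilde C_1^2=-p/q$, $\tilde C_2^2=-q/p$ and $\tilde C_1\cdot\tilde C_2=1$. Suppose $2q\le3p$. The divisor $\pi^*L-tE=3\tilde C_1+2\tilde C_2+(3p+2q-t)E$ is nef for $0\le t\le4q$. For $4q\le t\le3p+2q$ its negative part is $\frac{t-4q}p\tilde C_1$, and its volume vanishes at $t=3p+2q$. The other case is symmetric. So for $z\in E\setminus(\tilde C_1\cup\tilde C_2)$, the Okounkov body of the flag $(E,z)$ is \cite[Theorem 6.4]{LM}
$$
\Big\{(t,y):0\le t\le3p+2q,\ 0\le y\le\frac{\min\{t,6p,4q\}}{pq}\Big\}.
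$$
Write its barycenter as $(S(E),S')$. Integration gives
$$
\frac{S(E)}{A(E)}=\frac{3+6s-s^2}{2+3s}\quad\text{if }s=\frac{2q}{3p}\le1,\qquad\frac{S(E)}{A(E)}=\frac{3+6s-s^2}{3+2s}\le\frac85\quad\text{if }s=\frac{3p}{2q}\le1.
$$
The supremum is $\lambda:=(22-2\sqrt{13})/9>1.64$, approached as $2q/(3p)\to(\sqrt{13}-2)/3$. Also $S'<\lambda$. Indeed $S'=14/9$ if $p=q=1$, and otherwise $S'\le\min\{3/q,2/p\}\le3/2$.

We now show that $S(w)\le\lambda A(w)$ for every divisorial $w$, following the method of \cite{AZ}. First let $w$ be centered at a point. Since $S$ depends only on the numerical class of $L$, we may translate that point to the origin. Write $(w(C_1),w(C_2))=c(p,q)$ with $p,q$ coprime. If $w\neq c\ord_E$, its center on $\tilde X$ is a smooth point $z$ as above, and $A(w)=cA(E)+A_{\tilde X,E}(w)$.

Choose a $k$-basis type divisor $D$ compatible with $w$ and with the flag $(E,z)$. Then $\pi^*D=S_k(E)E+D'$, with $(D'\cdot E)_z\to S'$. Inversion of adjunction gives $w(D')\le(D'\cdot E)_zA_{\tilde X,E}(w)$. In the limit,
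$$
S(w)\le cS(E)+S'A_{\tilde X,E}(w)\le\lambda A(w).
$$
Finally, the order of vanishing along a curve of $X$ is bounded by the monomial valuation with weights $(1,\eps)$ at a smooth point of that curve, whose log discrepancy is $1+\eps$. So the inequality holds for curves too. Thus $\delta=1/\lambda=(11+\sqrt{13})/24$.
\end{proof}

\end{document}
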